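# A short proof of global well-posedness below the energy space for the radial cubic fractional NLS on the disk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sy and Yu proved that the defocusing cubic fractional Schrödinger equation on the unit disk is globally well-posed for radial data below the energy space, with polynomial growth. We give a short, self-contained proof, which also yields a larger range of parameters and a smaller growth exponent. It rests on an $L^2_tL^\infty_x$ estimate that follows from the spacing of the eigenvalues, and on an $L^1$ commutator estimate that follows from the maximum principle.

## 1. Introduction

Let $\Theta\subset\mathbb R^2$ be the unit disk, $\Delta$ the Dirichlet Laplacian and $L=(-\Delta)^\alpha$. We study radial solutions of
$$
i\partial_tu=Lu+F(u),\qquad F(u)=|u|^2u,\qquad u(0)=u_0. \tag{1}
$$
The energy is $E(f)=\frac12\|L^{1/2}f\|_2^2+\frac14\|f\|_4^4$.

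Let $e_n$ be the real orthonormal radial eigenfunctions, with $-\Delta e_n=z_n^2e_n$. As in [SY], $H^s$ is the space of radial functions $f=\sum f_ne_n$ with $\|f\|_{H^s}^2=\sum z_n^{2s}|f_n|^2<\infty$. Put $S(t)=e^{-itL}$. A *solution* is a function $u\in C_tH^s\cap L^2_{t,\mathrm{loc}}L^\infty_x$ satisfying
$$
u(t)=S(t)u_0-i\int_0^tS(t-t')F(u(t'))\,dt'. \tag{2}
$$

### The previous result

Sy and Yu [SY, Theorem 1.1] proved global well-posedness below the energy space $H^\alpha$ for $\frac23<\alpha\le1$ and $s>s_*(\alpha)=\max\{s_1,s_2\}$, where
$$
s_1=\frac{4\alpha^2-\alpha-1+\sqrt{5\alpha^2-4\alpha+1}}{4(2\alpha-1)},\qquad
s_2=\frac{\alpha^2+\alpha-1+\sqrt{\alpha^4+10\alpha^3-5\alpha^2-2\alpha+1}}{4(2\alpha-1)}.
$$
They also obtained a polynomial bound on the $H^s$ norm. Its exponent is misprinted in [SY]; we discuss this in Section 6. I know of no other proof of their theorem and no improvement of it. Probabilistic results such as [T] reach rougher data, but do not cover every datum.

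### What is new

**Theorem 1.** *Let $\frac12<\alpha\le1$ and*
$$
s_0(\alpha):=\alpha-\frac{(2\alpha-1)^2}{6\alpha-2}<s\le1 .
$$
*For every $u_0\in H^s$, equation (1) has a unique global solution. For every $T$, the map $u_0\mapsto u\in C([-T,T];H^s)$ is Lipschitz on bounded sets.*

*If $s<\alpha$, put*
$$
q=s-\frac12-\frac{\alpha(\alpha-s)}{2\alpha-1}=\frac{3\alpha-1}{2\alpha-1}\,(s-s_0)>0 .
$$
*Then*
$$
\|u(t)\|_{H^s}\le C(1+|t|)^{\nu}\qquad\text{for every }\ \nu>\frac{s(\alpha-s)}{\alpha q}, \tag{3}
$$
*where $C$ depends only on $\alpha,s,\nu$ and a bound for $\|u_0\|_{H^s}$. If $s=\alpha$, the energy is conserved, so (3) holds with $\nu=0$.*

Note that $\frac12<s_0<\alpha$. In Section 6 we check that $s_0<s_*$ and that (3) improves the growth bound obtained in [SY]. For $\alpha=1$ the threshold drops from $(2+\sqrt2)/4\approx0.854$ to $3/4$. The range $\frac12<\alpha\le\frac23$ below the energy space is not covered by [SY].

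The main contribution is the proof. The argument of [SY] uses $X^{s,b}$ spaces, bilinear Strichartz estimates, oscillatory integrals of products of four Bessel functions, and a case analysis of quartic and sextic frequency interactions. None of these appears here, and we use no result of [SY].

### Credit

The strategy is the $I$-method of Colliander, Keel, Staffilani, Takaoka and Tao [CKSTT]. Our modified energy is a fractional version of the heat-flow energy of Gavrus [G1, G2], who combines it with bilinear estimates in $X^{s,b}$ spaces to treat NLS on the hyperbolic plane.

That a mollification commutator is quadratic in the fluctuation is the idea of Constantin, E and Titi [CET]. Ma, Miao, Song and Zheng [MMSZ] use this cancellation for NLS on $\mathbb R^d$ with the Gaussian kernel. Our version, (8) below, needs neither translation invariance nor pointwise kernel bounds, so the boundary causes no difficulty. The local theory follows the scheme of Burq, Gérard and Tzvetkov [BGT].

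## 2. Classical facts

We use two facts about the disk.

**Bessel functions** (see [W]). The numbers $z_n$ are the positive zeros of $J_0$. They satisfy $z_n>1$, $z_n\sim n$ and $z_{n+1}-z_n\gtrsim1$. Moreover $e_n(r)=c_nJ_0(z_nr)$ with $c_n^2\sim z_n$, and $J_0(x)^2+J_0'(x)^2\lesssim(1+x)^{-1}$. Hence
$$
|e_n(r)|^2+z_n^{-2}|e_n'(r)|^2\lesssim\frac{z_n}{1+z_nr}. \tag{4}
$$
In particular $\|e_n\|_\infty^2\lesssim z_n$ and $\|e_n\|_4^4\lesssim\log(1+z_n)$. By Cauchy–Schwarz, for every $\varepsilon>0$,
$$
\|f\|_\infty\lesssim\|f\|_{H^{1+\varepsilon}},\qquad \|f\|_4\lesssim\|f\|_{H^{1/2+\varepsilon}}. \tag{5}
$$

**Positivity.** For $\tau>0$ and $0<\beta\le1$, the operator $P=e^{-\tau(-\Delta)^\beta}$ has a kernel satisfying
$$
k(x,y)=k(y,x)\ge0,\qquad\int_\Theta k(x,y)\,dy\le1. \tag{6}
$$
For $\beta=1$ this is the maximum principle. For $\beta<1$ it follows from Bochner's subordination formula $e^{-\tau\lambda^\beta}=\int_0^\infty e^{-t\lambda}\,d\mu(t)$, in which $\mu=\mu_{\tau,\beta}$ is a probability measure on $(0,\infty)$ [Y, §IX.11]. In particular, $P$ is a contraction on every $L^p$.

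## 3. Two consequences of positivity

**Lemma 2.** *Let $P$ be as above and put $D(f)=(\|f\|_2^2-\|Pf\|_2^2)^{1/2}$. For bounded $f$ and $g$,*
$$
D(fg)\le\|f\|_\infty D(g)+\|g\|_\infty D(f), \tag{7}
$$
$$
\|PF(f)-F(Pf)\|_1\le3\|f\|_\infty D(f)^2. \tag{8}
$$

*Proof.* The kernel $k_2$ of $P^2$ also satisfies (6), and
$$
D(f)^2=\langle f-P^2f,f\rangle=\frac12\iint k_2(x,y)|f(x)-f(y)|^2\,dx\,dy+\int(1-P^21)|f|^2\,dx .
$$
Both weights are nonnegative. So (7) follows from Minkowski's inequality and
$$
|(fg)(x)-(fg)(y)|\le\|f\|_\infty|g(x)-g(y)|+\|g\|_\infty|f(x)-f(y)|.
$$

For (8), fix $x$. Complete $k(x,y)\,dy$ to a probability measure by placing the missing mass at an extra point, where we set $f=0$. Then $f$ becomes a random variable $Z$ with $|Z|\le\|f\|_\infty$ and
$$
a:=\mathbb EZ=Pf(x),\qquad \mathbb E|Z|^2=P(|f|^2)(x),\qquad\mathbb EF(Z)=PF(f)(x).
$$
With $W=Z-a$ we have the identity
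$$
F(Z)-F(a)=2|a|^2W+a^2\overline W+2a|W|^2+\overline ZW^2 .
$$
The first two terms on the right have mean zero. Therefore
$$
|PF(f)-F(Pf)|(x)\le3\|f\|_\infty\,\mathbb E|W|^2=3\|f\|_\infty\big(P(|f|^2)-|Pf|^2\big)(x).
$$
Integrate in $x$ and use $\int P(|f|^2)\le\int|f|^2$. ∎

Call a norm on $H^s$ *admissible* if it is equivalent to the usual one, has the form $\|f\|^2=\sum w_n|f_n|^2$, and satisfies
$$
\|fg\|\le\|f\|_\infty\|g\|+\|g\|_\infty\|f\|. \tag{9}
$$
Such a norm is invariant under $S(t)$ and under complex conjugation.

For $0<s\le1$ the usual $H^s$ norm is admissible. Indeed, take $\beta=s$ in (7) and note that $D(f)^2/(2\tau)$ increases to $\|f\|_{H^s}^2$ as $\tau\downarrow0$.

## 4. The linear estimate and the local theory

From now on $\frac12<\alpha\le1$ and $\frac12<s\le 1$. We write $L^2_\delta L^\infty$ for $L^2_t([0,\delta];L^\infty_x(\Theta))$.

**Lemma 3.** *Let $\varepsilon>0$ and $\frac12\le\rho\le1$. Uniformly in $0<\delta\le1$,*
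$$
\|S(t)f\|_{L^2_\delta L^\infty}\lesssim\delta^{1/2}\|f\|_{H^{1/2+\varepsilon}}+\|f\|_{H^{1-\alpha+\varepsilon}}, \tag{10}
$$
$$
\|S(t)f\|_{L^2_\delta L^\infty}\lesssim\delta^{\frac{\rho+\alpha-1}{2\alpha}}\|f\|_{H^{\rho+\varepsilon}}. \tag{11}
$$

*Proof.* We first recall Ingham's inequality [I]. If finitely many real numbers $\lambda_n$ are at mutual distance at least $g$, then
$$
\int_0^\delta\Big|\sum a_ne^{-i\lambda_nt}\Big|^2dt\lesssim(\delta+g^{-1})\sum|a_n|^2. \tag{12}
$$
To prove it, put $\ell=\delta+2/g$ and integrate over $\mathbb R$ against the weight $(\ell/t)^2\sin^2(t/\ell)$. This weight exceeds $\frac12$ on $[0,\delta]$ and has integral $\pi\ell$. Its Fourier transform vanishes outside $(-g,g)$, so all cross terms disappear.

Now suppose that $\|f\|_2=1$ and that $f$ involves only frequencies $K\le z_n<2K$, where $K\ge1$. Let $v=S(t)f$. Since $v$ vanishes at $r=1$,
$$
\|v(t)\|_\infty^2\le2\int_0^1|v||\partial_rv|\,dr\le K\int_0^1\big(|v|^2+K^{-2}|\partial_rv|^2\big)\,dr .
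$$
The time frequencies $z_n^{2\alpha}$ of $v$ have gaps $\gtrsim K^{2\alpha-1}$. Applying (12) for each fixed $r$, and then (4), gives
$$
\|v\|_{L^2_\delta L^\infty}^2\lesssim K(\delta+K^{1-2\alpha})\int_0^1\frac{K\,dr}{1+Kr}=(\delta K+K^{2-2\alpha})\log(1+K).
$$
Summing over dyadic $K$ proves (10).

Cauchy–Schwarz and (4) also give $\|v(t)\|_\infty\lesssim K$, so $\|v\|^2_{L^2_\delta L^\infty}\lesssim\delta K^2$. With $\theta=(\rho+\alpha-1)/\alpha\in(0,1]$ we have
$$
\min\{\delta K^2,\ \delta K+K^{2-2\alpha}\}\le\delta K+(\delta K^2)^\theta(K^{2-2\alpha})^{1-\theta}\le2\delta^\theta K^{2\rho}.
$$
Summing over dyadic $K$ proves (11). ∎

**Lemma 4.** *Let $\|\cdot\|$ be an admissible norm on $H^s$. Suppose that $R,\delta>0$ satisfy*
$$
10R\,\|S(t)f\|_{L^2_\delta L^\infty}\le\|f\|\qquad\text{for all }f\in H^s. \tag{13}
$$
*If $\|u_0\|\le R$, then there is a solution on $[0,\delta]$, Lipschitz in $u_0$, with*
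$$
\sup_{[0,\delta]}\|u(t)\|\le2R,\qquad\|u\|_{L^2_\delta L^\infty}\le1,\qquad\int_0^\delta\|F(u)\|\,dt\le R. \tag{14}
$$

*Proof.* On $C([0,\delta];H^s)\cap L^2_\delta L^\infty$ use the norm
$$
\|u\|_Y=\max\Big\{\sup_t\|u(t)\|,\ 10R\|u\|_{L^2_\delta L^\infty}\Big\}.
$$
By (13) and Minkowski's inequality, the right side of (2) has $Y$ norm at most $\|u_0\|+\int_0^\delta\|F(u)\|\,dt$. The analogous bound holds for differences. By (9),
$$
\int_0^\delta\|u_1\overline{u_2}u_3\|\,dt\le\frac3{100R^2}\prod_{j=1}^3\|u_j\|_Y .
$$
On the ball of radius $2R$ in $Y$ this gives
$$
\int_0^\delta\|F(u)\|\,dt\le R,\qquad\int_0^\delta\|F(u)-F(v)\|\,dt\le\tfrac12\|u-v\|_Y .
$$
The contraction principle finishes the proof. ∎

By (11) with $\rho=\frac12$, the lemma applies to the usual $H^s$ norm, with $\delta$ depending only on $R,\alpha,s$.

Solutions are unique by Gronwall's inequality, because
$$
\|F(u)-F(v)\|_2\lesssim(\|u\|_\infty^2+\|v\|_\infty^2)\|u-v\|_2 .
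$$
They also conserve $\|u\|_2$. Indeed, $S(-t)u$ is absolutely continuous in $L^2$, and $\frac d{dt}\|S(-t)u\|_2^2=2\operatorname{Re}\langle-iF(u),u\rangle=0$.

## 5. Proof of Theorem 1

By the symmetry $u(t)\mapsto\overline{u(-t)}$ it suffices to treat $t\ge0$. In Steps 1–4 we assume $s_0<s<\alpha$ and fix $0<\varepsilon<q/2$. Constants may depend on $\alpha,s,\varepsilon$ and a bound for $\|u_0\|_{H^s}$, but not on $M$, $N$ or $T$.

### Step 1. The modified energy

Let $P_M=\exp(-L/M^{2\alpha})$, and let $D_M$ be the corresponding quantity in Lemma 2. For $N\ge1$ define
$$
\mathcal E_N(f)=\int_N^\infty M^{2s-2\alpha}E(P_Mf)\,\frac{dM}M,\qquad
\|f\|_{(N)}^2=\int_N^\infty M^{2s}D_M(f)^2\,\frac{dM}M .
$$
Substitute $y=z_n/M$. Both $\|f\|_{(N)}^2$ and the quadratic part of $\mathcal E_N(f)$ take the form
$$
\sum_n|f_n|^2z_n^{2s}\int_0^{z_n/N}y^{-2s}\varphi(y)\,\frac{dy}y ,
$$
with $\varphi(y)=1-e^{-2y^{2\alpha}}$ and $\varphi(y)=\frac12y^{2\alpha}e^{-2y^{2\alpha}}$ respectively. In each case $\varphi$ is positive, bounded, and comparable to $y^{2\alpha}$ on $(0,1]$. Since $0<s<\alpha$, the integral is comparable to $\min\{(z_n/N)^{2\alpha-2s},1\}$. Hence
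$$
\|f\|_{(N)}^2\sim N^{2s-2\alpha}\|f_{\le N}\|_{H^\alpha}^2+\|f_{>N}\|_{H^s}^2\lesssim\mathcal E_N(f)\lesssim\|f\|_{H^s}^2+\|f\|_4^4, \tag{15}
$$
where $f_{\le N}$ and $f_{>N}$ are the parts of $f$ with $z_n\le N$ and $z_n>N$. By (15), (7) and Minkowski's inequality, $\|\cdot\|_{(N)}$ is admissible.

By (15) and (5) we can fix $B$ and $R$, independent of $N$, such that
$$
\mathcal E_N(u_0)\le B,\qquad\text{and}\qquad\mathcal E_N(f)\le B+1\ \Longrightarrow\ \|f\|_{(N)}\le R. \tag{16}
$$

We also record that for $M\ge N$ and fixed $\sigma\ge\alpha$,
$$
D_M(f)\lesssim M^{-s}\|f\|_{(N)},\qquad\|P_Mf\|_{H^\sigma}\lesssim M^{\sigma-s}\|f\|_{(N)}. \tag{17}
$$
Indeed, both $D_M(f)^2$ and $M^{-2\sigma}\|P_Mf\|^2_{H^\sigma}$ are at most a constant times
$$
\sum_n\min\{(z_n/M)^{2\alpha},1\}|f_n|^2\lesssim M^{-2s}\|f\|_{(M)}^2\le M^{-2s}\|f\|_{(N)}^2 .
$$

### Step 2. The time step

Put
$$
\gamma=\frac{\alpha(\alpha-s)}{2\alpha-1}+\varepsilon=s-\frac12-q+\varepsilon,\qquad\delta=N^{-2\gamma}.
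$$
Apply (11) to $f_{\le N}$ with $\rho=\alpha-\eta$, where $\eta>0$ is small, and to $f_{>N}$ with $\rho=\frac12$. By (15),
$$
\|S(t)f\|_{L^2_\delta L^\infty}\lesssim\Big(N^{\alpha-s-\gamma(2\alpha-1-\eta)/\alpha}+\delta^{\frac{2\alpha-1}{4\alpha}}\Big)\|f\|_{(N)}.
$$
Since $\gamma(2\alpha-1)/\alpha>\alpha-s$, we can fix $\eta$ so that the bracket tends to $0$ as $N\to\infty$. Thus (13) holds for $\|\cdot\|_{(N)}$ whenever $N$ is large.

By (16) and Lemma 4, if $\mathcal E_N(u(t_0))\le B+1$, then the solution continues to $J=[t_0,t_0+\delta]$ and satisfies (14) there in the norm $\|\cdot\|_{(N)}$.

### Step 3. Almost conservation on $J$

Let $M\ge N$ and $v=P_Mu$. Since $F(u)\in L^1(J;L^2)$, the function $v$ is absolutely continuous in time with values in every $H^\sigma$. It solves
$$
i\partial_tv=Lv+F(v)+G,\qquad G=P_MF(u)-F(P_Mu).
$$
Consequently, for almost every $t$,
$$
\frac d{dt}E(v)=\operatorname{Re}\langle Lv+F(v),\partial_tv\rangle=\operatorname{Re}\langle Lv+F(v),-iG\rangle .
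$$
By (8), (17) and (14) we have $\|G\|_1\lesssim M^{-2s}\|u\|_\infty$. Also $\|F(v)\|_\infty\le\|u\|_\infty\|v\|_\infty^2$ and $\|u\|_{L^2(J;L^\infty)}\le1$. Hölder's inequality therefore gives
$$
\int_J\Big|\frac d{dt}E(v)\Big|\,dt\lesssim M^{-2s}\Big(\|Lv\|_{L^2(J;L^\infty)}+\sup_J\|v\|_\infty^2\Big). \tag{18}
$$

For the first term, (10) and (17) give, for every $f\in H^s$,
$$
\|S(t)LP_Mf\|_{L^2_\delta L^\infty}\lesssim\big(\delta^{1/2}+M^{\frac12-\alpha}\big)M^{2\alpha+\frac12-s+\varepsilon}\|f\|_{(N)} .
$$
By Duhamel's formula, the same bound holds for $\|Lv\|_{L^2(J;L^\infty)}$, with $\|f\|_{(N)}$ replaced by $\|u(t_0)\|_{(N)}+\int_J\|F(u)\|_{(N)}\,dt\le2R$.

For the second term, (5), (17) and $\alpha+s>1$ give
$$
\|v\|_\infty^2\lesssim M^{2-2s+\varepsilon}\le M^{\frac12-\alpha}\,M^{2\alpha+\frac12-s+\varepsilon}.
$$

Finally $M^{1/2-\alpha}\le\delta^{1/2}$, because $M\ge N$ and $\gamma<\alpha-\frac12$. So (18) becomes
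$$
M^{2s-2\alpha}\,\big|E(P_Mu(t))-E(P_Mu(t_0))\big|\lesssim\delta^{1/2}M^{\frac12-s+\varepsilon},\qquad t\in J. \tag{19}
$$
The exponent $\frac12-s+\varepsilon$ is negative. Integrating against $dM/M$ over $[N,\infty)$, we obtain
$$
\big|\mathcal E_N(u(t))-\mathcal E_N(u(t_0))\big|\le C_1\delta^{1/2}N^{\frac12-s+\varepsilon}=C_1\,\delta\,N^{-(q-2\varepsilon)},\qquad t\in J. \tag{20}
$$

### Step 4. Iteration

Given $T\ge1$, take $N=C_2T^{1/(q-2\varepsilon)}$. Choose $C_2$ so large that Step 2 applies and $2C_1TN^{-(q-2\varepsilon)}\le1$.

The interval $[0,T]$ is covered by $\lceil T/\delta\rceil\le2T/\delta$ steps. By (20) and induction, $\mathcal E_N(u)\le B+1$ at the start of each step. Hence the solution exists on $[0,T]$, and
$$
\sup_{[0,T]}\|u(t)\|_{(N)}\le2R,\qquad\int_0^T\|u\|_\infty^2\,dt\le2T/\delta. \tag{21}
$$
By interpolation, conservation of mass and (15), for $0\le t\le T$,
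$$
\|u(t)\|_{H^s}\le\|u_0\|_2^{1-s/\alpha}\|u_{\le N}(t)\|_{H^\alpha}^{s/\alpha}+\|u_{>N}(t)\|_{H^s}\lesssim N^{\frac{s(\alpha-s)}\alpha}\sim T^{\frac{s(\alpha-s)}{\alpha(q-2\varepsilon)}} .
$$
Since $\varepsilon$ can be taken arbitrarily small, this proves (3).

### Step 5. The remaining assertions

Let $\alpha\le s\le1$. Steps 1–4, applied with an exponent in $(s_0,\alpha)$, give a global solution and a bound for $\int_0^T\|u\|_\infty^2\,dt$. By uniqueness, this solution agrees with the local $H^s$ solution. As long as the latter exists, (2), (9) and Gronwall's inequality give
$$
\|u(t)\|_{H^s}\le\|u_0\|_{H^s}\exp\Big(3\int_0^t\|u\|_\infty^2\,dt'\Big).
$$
So it is global.

For every $s\in(s_0,1]$ we have now bounded $\sup_{[0,T]}\|u\|_{H^s}$ uniformly on bounded sets of data. Lipschitz dependence on $[0,T]$ follows by applying Lemma 4 finitely many times with the usual $H^s$ norm.

Finally, let $s=\alpha$ and $0<\varepsilon<\alpha-\frac12$. The proof of (19) used only (14), (17) and $M^{1/2-\alpha}\le\delta^{1/2}$. With the $H^\alpha$ norm in place of $\|\cdot\|_{(N)}$, these hold for all large $M$ on each interval given by Lemma 4. Letting $M\to\infty$ in (19) gives $E(u(t))=E(u(t_0))$. ∎

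## 6. Theorem 1 contains the theorem of Sy and Yu

Let $\frac23<\alpha\le1$ and $\frac12<s<\alpha$. Put
$$
p_1=\alpha-\frac12-(\alpha-s)\Big(4-\frac2\alpha+\frac{3-2\alpha}{2s-1}\Big).
$$

**The range of $s$.** Expanding both sides shows that
$$
4\alpha(2\alpha-1)(2s-1)\,p_1=\big(4(2\alpha-1)s-4\alpha^2+\alpha+1\big)^2-(5\alpha^2-4\alpha+1).
$$
So $p_1=0$ at $s=s_1\in(\frac12,\alpha)$, and $p_1>0$ for $s>s_1$. On the other hand,
$$
q-p_1=(\alpha-s)\Big[\Big(3-\frac2\alpha\Big)+\Big(\frac{3-2\alpha}{2s-1}-\frac\alpha{2\alpha-1}\Big)\Big]>0,
$$
because $\alpha>\frac23$, $3-2\alpha\ge\alpha$ and $s<\alpha$. Thus $q>0$ at $s=s_1$, which means that $s_0<s_1\le s_*$.

**The growth bound.** The iteration in [SY, §7] reaches time $T\sim N^p$ with $\|u(T)\|_{H^s}\lesssim N^{(\alpha-s)/\alpha}$. The first of its five constraints forces $p\le p_1$. The bound obtained there is therefore
$$
\|u(T)\|_{H^s}\lesssim T^{\frac{\alpha-s}{\alpha p}},\qquad T\ge1, \tag{22}
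$$
for a certain $p\in(0,p_1]$. Since $s<1$ and $q>p_1$, estimate (3) implies (22) for *every* $p\in(0,p_1]$, with a strictly smaller exponent.

The arXiv text of [SY] has two misprints that affect this comparison.

- In the last line of the proof, and hence in the statement, $T\sim N^p$ is inverted as $N\sim T^p$. The exponent in (22) thus appears as $(\alpha-s)p/\alpha$.
- The displayed formula for $p$ has $2\alpha+1$ where the constraint gives $3-2\alpha$. The displayed $p$ is still at most $p_1$, so we obtain (22) for that value too whenever it is positive.

Read literally, the misprinted bound is false, and we do not claim it. For $\alpha=1$ and $s=\frac78>s_*(1)$, the displayed $p$ is at most $-\frac14$. The bound would then force $\|u(T)\|_{H^s}\to0$, contradicting conservation of mass.

**The solution class.** The local theory of [SY] is set up for $s\le\alpha$, which Theorem 1 covers. It uses the class $X^{s,b}$ of functions with $S(-t)u\in H^b_tH^s_x$, for some $b>\frac12$. The two notions of solution agree locally in time.

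In one direction, a function in $X^{s,b}$ is an integrable superposition of modulated free solutions. So it lies in $C_tH^s\cap L^2_tL^\infty_x$ by Lemma 3.

In the other direction, interpolating the dyadic bounds in the proof of Lemma 3 shows that $S(t)$ maps $H^s$ into $L^m_tL^\infty_x$ for some $m>2$. By (2) and (14) our solution lies in this space, so $F(u)\in L^{m/2}_tH^s$ by (9). Hence $S(-t)u\in W^{1,m/2}_tH^s\subset H^b_tH^s$ for some $b>\frac12$.
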